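\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\begin{document}
\title{On the theorem of Gangbo and \'Swi\k{e}ch on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study optimal transportation of three or more marginals on a Riemannian manifold, with cost the sum of the pairwise squared distances. We show that the theorem of Gangbo and \'Swi\k{e}ch on optimal maps fails on every compact manifold and on every non-flat manifold of non-positive curvature. It remains true for marginals with small support, up to a scale which is sharp on spheres.
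\end{abstract}

\section{Introduction}

Optimal transportation seeks the cheapest way of moving one probability measure onto another. Monge required the movement to be given by a map, while Kantorovich allowed mass to be divided, and a basic question is when the solution of Kantorovich's problem is in fact a map. For the squared distance, this happens as soon as the first measure is absolutely continuous. Brenier \cite{Br} proved this in $\R^n$, and McCann \cite{Mc} on Riemannian manifolds, with no assumption on their curvature or topology.

This paper concerns the same question for several measures. Throughout, $M$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\geq1$ and with distance $d$. Given compactly supported probability measures $\mu_1,\dots,\mu_m$ on $M$, a \emph{plan} is a measure $\gamma$ on $M^m$ with these marginals. A plan is \emph{optimal} if it minimizes $\int c\,d\gamma$, where
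\begin{equation}\label{cost}
c(x_1,\dots,x_m)=\frac12\sum_{i<j}d^2(x_i,x_j).
\end{equation}
\emph{Monge's problem} is the same minimization among plans concentrated on the graph of a map over $x_1$.

When $M=\R^n$ and $\mu_1$ is absolutely continuous, Gangbo and \'Swi\k{e}ch \cite{GS} proved that the optimal plan is unique and lies on such a graph. Pass \cite[Remark 5.1.2]{P14} asked whether their theorem extends to Riemannian manifolds. In $\R^n$, the cost (\ref{cost}) is a multiple of $\inf_y\sum_i d^2(x_i,y)$, but on a manifold these are different functions. For the latter, barycentric, cost the extension is true, by \cite{P14} on Hadamard manifolds and by Kim and Pass \cite{KP15} on compact manifolds. Kim and Pass single out (\ref{cost}) as the direct generalization of the Euclidean cost, but their argument needs a barycenter, and to our knowledge the question for (\ref{cost}) has remained open. General sufficient conditions for optimal maps are given in \cite{P11,KP14}, and bounds on the dimension of optimal plans in \cite{P12,BF}. Counterexamples are known for several other costs, including cyclic costs \cite{PV}, the repulsive harmonic cost \cite{GKR} and the Coulomb cost \cite{OAI}, and for (\ref{cost}) with discrete marginals in $\R^2$ \cite{EP}.

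We show that for (\ref{cost}) the answer is negative. On \emph{every} compact manifold and for every $m\geq3$, there are marginals with smooth densities whose optimal plan is unique and divides the mass at almost every point into two equal parts. The same is true on any manifold with a cut point. The cut locus is not the only obstruction. Among manifolds of non-positive sectional curvature, manifolds of non-negative Ricci curvature, covers of compact manifolds, and surfaces, the theorem of Gangbo and \'Swi\k{e}ch holds only in Euclidean space.

We also determine how much of the theorem survives. If the sectional curvatures are bounded in absolute value by $\kappa$, it holds when the marginals are supported in a set whose diameter is below half the injectivity radius and below a small absolute multiple of
\begin{equation*}
\frac{1}{\sqrt{\kappa\min(m,n)}}.
\end{equation*}
In particular, on a given compact manifold one diameter works for every number of marginals. On spheres this scale is optimal up to an absolute constant, for all $n\geq1$ and $m\geq3$.

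Both halves of the paper rest on exchanging some of the coordinates of two $m$-tuples. For the negative results, we show that the existence of optimal maps forces a four point inequality on the distance function, which turns out to be very restrictive. For the positive result we use the monotonicity of optimal plans under such exchanges, due to Pass \cite{P12}, who deduced Lipschitz graph theorems from it by the method of Minty \cite{Mi,MPW}. In \cite{P12} the exchanges are combined with fixed weights. To obtain estimates uniform in $m$, we let the exchange depend on the two tuples being compared.

One case is left open. We do not know whether the theorem of Gangbo and \'Swi\k{e}ch can hold on a non-flat manifold of dimension at least three which has no cut points, satisfies neither of the above curvature conditions and covers no compact manifold. Theorem \ref{rigid} gives strong restrictions on any such example.

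In Section 2 we construct the counterexamples and treat manifolds with cut points. Section 3 contains explicit examples. In Section 4 we study manifolds without cut points, and in Section 5 we prove the positive result and its sharpness.

\section{Splitting of mass}

We begin with some notation. Let $\mathcal C$ be the set of pairs $(x,y)$ such that $y$ is in the cut locus of $x$. This is a closed, symmetric null set in $M\times M$. Off $\mathcal C$ the function $d^2$ is smooth, $\nabla_x\frac12d^2(x,y)=-\log_xy$, and the matrix of mixed second derivatives $D^2_{xy}d^2$ is invertible. Let $I_p\subseteq T_pM$ be the open injectivity domain of $\exp_p$, and set
\begin{equation*}
\rho_p(v,w)=d^2(\exp_pv,\exp_pw),\qquad v,w\in T_pM.
\end{equation*}
Until Section 5, we fix $m\geq3$.

\begin{definition}\label{branch}
Two points $a,b\in M^m$ form a branching pair if there are $p\in M$ and a non-empty set $J\subseteq\{2,\dots,m\}$ such that $a_i=b_i=p$ for $i\notin J$, $a_j\neq b_j$ for $j\in J$, and
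\begin{enumerate}
\item[(B1)] $(a_i,a_j)\notin\mathcal C$ and $(b_i,b_j)\notin\mathcal C$ for all $i,j$;
\item[(B2)] $\sum_{j\in J}\log_pa_j=\sum_{j\in J}\log_pb_j$;
\item[(B3)] for all distinct $j,k\in J$,
\begin{equation*}
\sigma_{jk}:=d^2(a_j,b_k)+d^2(b_j,a_k)-d^2(a_j,a_k)-d^2(b_j,b_k)>0.
\end{equation*}
\end{enumerate}
\end{definition}

A branching pair is a particular failure of the twist on splitting sets condition, which Kim and Pass \cite{KP14} showed to be sufficient for optimal maps. The next lemma converts this failure into a counterexample with smooth marginals.

\begin{lemma}\label{split}
Suppose $a,b$ is a branching pair. Then there are probability measures $\mu_1,\dots,\mu_m$ with smooth densities, with $\mu_i$ compactly supported in any prescribed neighbourhood of $\{a_i,b_i\}$, whose optimal plan is unique and equal to
\begin{equation*}
\gamma=\tfrac12T^a_\#\mu_1+\tfrac12T^b_\#\mu_1 .
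\end{equation*}
Here $T^a$ and $T^b$ are smooth maps from a neighbourhood of $p$ to $M^m$, with disjoint images, whose first components are the identity. For these marginals, Monge's problem has no minimizer.
\end{lemma}

\begin{proof}
Permuting the indices, we may assume $m\in J$. We will construct functions $u_i$ near $\{a_i,b_i\}$ such that
\begin{equation*}
F(x)=c(x)-\sum_{i=1}^mu_i(x_i)
\end{equation*}
is non-negative and vanishes only on two graphs.

We first choose the values of $u_i$ at $a_i$ and $b_i$. For $S\subseteq J$, let $z^S$ be the point with coordinates $b_j$ for $j\in S$ and $a_j$ otherwise. Any function $f$ on $\{0,1\}^2$ is the sum of an affine function and
\begin{equation*}
\tfrac12\big(f(0,1)+f(1,0)-f(0,0)-f(1,1)\big)|s-t|.
\end{equation*}
Applying this to each term of (\ref{cost}), we find numbers $\alpha$ and $\beta_j$ such that
\begin{equation*}
c(z^S)=\alpha+\sum_{j\in S}\beta_j+\frac14\sum_{j\in S,\;k\in J\setminus S}\sigma_{jk}.
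\end{equation*}
Set $u_i(p)=0$ for $i\notin J$. Choose the remaining values so that $\sum_{j\in J}u_j(a_j)=\alpha$ and $u_j(b_j)-u_j(a_j)=\beta_j$. By (B3),
\begin{equation}\label{corners}
F(a)=F(b)=0,\qquad F(z^S)>0\quad\text{for }\emptyset\neq S\subsetneq J.
\end{equation}

Next let $e\in\{a,b\}$. By (B1), $c$ is smooth near $e$. For $i<m$ and a large constant $\Lambda$, extend $u_i$ near $e_i$ by
\begin{equation*}
u_i(\exp_{e_i}v)=u_i(e_i)+\langle\nabla_{x_i}c(e),v\rangle-\frac\Lambda2|v|^2.
\end{equation*}
If $i\notin J$, then $\nabla_{x_i}c(e)=-\sum_{j\in J}\log_pe_j$, so by (B2) the definitions for $e=a$ and $e=b$ agree. Use normal coordinates centred at each $e_i$, write $x=(x',x_m)$, and set $\Phi(x)=c(x)-\sum_{i<m}u_i(x_i)$. Then
\begin{equation*}
D_{x'}\Phi(e)=0,\qquad D^2_{x'x'}\Phi(e)=\Lambda I+A,
\end{equation*}
where $A$ does not depend on $\Lambda$. For large $\Lambda$, the function $\Phi$ is therefore uniformly convex in $x'$ near $e$. By the implicit function theorem there is a smooth map $X^e$, with $X^e(e_m)=e'$, such that for $x_m$ near $e_m$ the point $X^e(x_m)$ is the unique minimizer of $\Phi(\cdot,x_m)$ in a fixed neighbourhood of $e'$. Its derivative at $e_m$ is $-(\Lambda I+A)^{-1}D^2_{x'x_m}c(e)$, so its components satisfy
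\begin{equation*}
DX^e_i(e_m)=-\Lambda^{-1}D^2_{x_ix_m}c(e)+O(\Lambda^{-2}),\qquad i<m.
\end{equation*}
Each $D^2_{x_ix_m}c(e)$ is invertible by (B1). Fix $\Lambda$ so large that all the $DX_i^e(e_m)$ are invertible, for both choices of $e$.

Define $u_m(x_m)=\Phi(X^e(x_m),x_m)$ near $e_m$. Since $F(e)=0$, this agrees with the value already chosen at $e_m$, and since $a_m\neq b_m$, the two definitions do not conflict. Near $e$ we now have $F\geq0$, with equality exactly on the graph $\Gamma^e=\{(X^e(x_m),x_m)\}$.

Let $U_i$ be a small neighbourhood of $p$ for $i\notin J$, and the union of two small disjoint neighbourhoods of $a_i$ and $b_i$ for $i\in J$. Then $U=\prod_iU_i$ is a union of boxes, one around each $z^S$. By (\ref{corners}) and continuity, we may take these so small that $F>0$ on all boxes other than those around $a$ and $b$. Hence $F\geq0$ on $U$, and the zero set of $F$ in $U$ is contained in $\Gamma^a\cup\Gamma^b$, which is a graph over $x_m$.

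Near $e$, the manifold $\Gamma^e$ projects diffeomorphically to each factor of $M^m$. We can therefore parametrize it over $x_1$ by a map $T^e:V\to U$, where $V$ is a neighbourhood of $p$, and each component of $T^e$ is a diffeomorphism onto an open set. Let $\mu_1$ have a smooth density with compact support in $V$, define $\gamma$ as in the statement, and let $\mu_i$ be its marginals. These have smooth densities with compact support in $U_i$. Any plan $\tilde\gamma$ with these marginals is supported in $U$, and
\begin{equation*}
\int c\,d\tilde\gamma=\sum_i\int u_i\,d\mu_i+\int F\,d\tilde\gamma.
\end{equation*}
Thus $\gamma$ is optimal, and every optimal plan is concentrated on $\Gamma^a\cup\Gamma^b$. Such a plan is determined by its marginal $\mu_m$, so it equals $\gamma$.

Finally, Pratelli \cite{Pr} proved that for two marginals, a continuous cost and a non-atomic first marginal, the infimum over maps equals the minimum over plans. Applied to $\mu_1$ and the projection of $\gamma$ to $M^{m-1}$, this shows that the infimum in Monge's problem is $\int c\,d\gamma$. A minimizer would be an optimal plan lying on a graph over $x_1$, and $\gamma$ does not lie on such a graph.
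\end{proof}

The absence of branching pairs imposes the following condition on the metric.

\begin{lemma}\label{four}
Suppose $M^m$ contains no branching pair. Then for all $p\in M$ and all $v,w,v',w'\in I_p$ with $v+w=v'+w'$,
\begin{equation}\label{Q}
\rho_p(v,w)+\rho_p(v',w')\geq\rho_p(v,w')+\rho_p(v',w).
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Writing $w'=v+w-v'$, we see that (\ref{Q}) fails on a non-empty open set of triples $(v,w,v')$. The linear maps sending this triple to $(v,w)$ and to $(v',w')$ are surjective, $\exp_p$ is a diffeomorphism on $I_p$, and $\mathcal C$ is a null set. We may therefore assume that neither $(\exp_pv,\exp_pw)$ nor $(\exp_pv',\exp_pw')$ is in $\mathcal C$. Also $v\neq v'$ and $w\neq w'$, since otherwise equality would hold in (\ref{Q}). Then
\begin{equation*}
a=(p,\exp_pv,\exp_pw,p,\dots,p),\qquad b=(p,\exp_pv',\exp_pw',p,\dots,p)
\end{equation*}
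form a branching pair with $J=\{2,3\}$.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{cut}
Let $m\geq3$, and suppose that $M$ is compact or, more generally, that some point of $M$ has a non-empty cut locus. Then $M^m$ contains a branching pair. In particular, there are marginals with smooth, compactly supported densities for which the optimal plan is unique and is not induced by a map, and Monge's problem has no minimizer.
\end{theorem}

We make two remarks before the proof. First, the hypothesis covers every manifold which has conjugate points or is not simply connected. Second, the cost is smooth near the support of the plan that we construct. The splitting of mass is therefore not due to a lack of differentiability of $c$ at the points which are matched.

\begin{proof}
Suppose there is no branching pair, so that (\ref{Q}) holds. By a theorem of Bishop \cite{Bi}, the points joined to a given point by at least two minimizing geodesics are dense in its cut locus. Hence there are points $x,y$ joined by two distinct minimizing geodesics, of length $2\ell$. Extend one of them to a unit speed geodesic $\sigma:\R\to M$ with $\sigma(-\ell)=x$ and $\sigma(\ell)=y$. The velocity of the other at $y$ makes an angle $\theta\in(0,\pi]$ with $\sigma'(\ell)$. Set
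\begin{equation*}
D(s,t)=(t-s)^2-d^2(\sigma(s),\sigma(t)).
\end{equation*}
Applying the first variation formula to the second geodesic gives $d(x,\sigma(\ell+\delta))\leq2\ell+\delta\cos\theta+o(\delta)$, and so
\begin{equation}\label{deficit}
D(-\ell,\ell+\delta)\geq4\ell(1-\cos\theta)\delta-o(\delta)\qquad\text{as }\delta\downarrow0.
\end{equation}

Recall that a proper subsegment of a minimizing geodesic has endpoints which are not cut points of each other. Thus, if $p=\sigma(0)$, then $t\sigma'(0)\in I_p$ for all $t$ in a neighbourhood of $[-\ell,\ell]$. Apply (\ref{Q}) with $v,w,v',w'$ equal to $\sigma'(0)$ multiplied by $s$, $\ell+\delta$, $s+\delta$ and $\ell$, respectively, where $-\ell\leq s<s+\delta\leq0$ and $\delta$ is small. Since $D(s,\ell)=D(s+\delta,\ell)=0$, the result is
\begin{equation*}
D(s,\ell+\delta)-D(s+\delta,\ell+\delta)\leq2\delta^2.
\end{equation*}
Fix $\eta\in(0,\ell)$, let $\delta=\eta/k$ for a large integer $k$, and sum over $s=-\ell+j\delta$ with $0\leq j<k$. This gives
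\begin{equation*}
D(-\ell,\ell+\delta)\leq D(-\ell+\eta,\ell+\delta)+2\eta\delta.
\end{equation*}
As $y$ is not a cut point of $\sigma(-\ell+\eta)$, the first term on the right vanishes for large $k$. Comparing with (\ref{deficit}) yields $\eta\geq2\ell(1-\cos\theta)>0$. Since $\eta$ can be arbitrarily small, this is a contradiction. The last assertion follows from Lemma \ref{split}.
\end{proof}

\section{Examples}

Here we exhibit branching pairs in the three model geometries. In the first two examples we take $m=3$; for larger $m$, one appends copies of $p$.

\begin{example}
Let $M=\R/\mathbb Z$, $a=(0,\frac13,-\frac13)$ and $b=(0,0,0)$. Conditions (B1) and (B2) hold with $p=0$, and $\sigma_{23}=\frac29-\frac19>0$. Thus optimal maps can fail to exist even on the circle. The same pair, placed on a coordinate circle, works on $\R^n/\mathbb Z^n$.
\end{example}

\begin{example}
Let $M$ be hyperbolic space of dimension $n\geq2$, so that $\mathcal C$ is empty. Choose orthogonal vectors $v,w\in T_pM$ of length $R$, set $z=(v+w)/2$, and let
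\begin{equation*}
a=(p,\exp_pv,\exp_pw),\qquad b=(p,\exp_pz,\exp_pz).
\end{equation*}
If two sides of a hyperbolic triangle meet at a fixed positive angle, the length of the third differs from the sum of their lengths by a bounded amount. Therefore
\begin{equation*}
\sigma_{23}=2\Big(R+\frac R{\sqrt2}\Big)^2-(2R)^2+O(R)=(2\sqrt2-1)R^2+O(R),
\end{equation*}
and $a,b$ is a branching pair for large $R$. By contrast, the barycentric cost admits optimal maps on this manifold \cite{P14}.
\end{example}

\begin{example}\label{sphere}
Let $M$ be the unit sphere $S^n$, and suppose $k:=\min(n,m-2)\geq9$. We show that there is a branching pair whose coordinates lie in a set of diameter less than $5/\sqrt k$.

Let $r=3/\sqrt k\leq1$ and $J=\{2,\dots,k+2\}$. Choose unit vectors $\xi_j\in T_pM$, $j\in J$, which are the vertices of a regular simplex, so that $\sum_j\xi_j=0$ and $\langle\xi_j,\xi_l\rangle=-1/k$ for $j\neq l$. Put $a_j=\exp_p(r\xi_j)$ for $j\in J$, and let all other coordinates of $a$, and all coordinates of $b$, equal $p$. Then (B1) and (B2) hold. For distinct $j,l\in J$, the law of cosines and the identity $r^2/k=r^4/9$ give
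\begin{align*}
\cos d(a_j,a_l)=\cos^2r-\frac{\sin^2r}{k}
&\geq1-r^2+\frac{r^4}3-\frac{2r^6}{45}-\frac{r^4}9\\
&>1-r^2+\frac{r^4}6\geq\cos(\sqrt2\,r).
\end{align*}
Hence $d(a_j,a_l)<\sqrt2\,r$. This is (B3), and it also gives the bound on the diameter.
\end{example}

\section{Manifolds without cut points}

If $\mathcal C$ is empty, then each $\exp_p$ is a diffeomorphism, $M$ is simply connected and has no conjugate points, and every geodesic is minimizing. For a unit speed geodesic $\sigma:\R\to M$, we denote its two Busemann functions by
\begin{equation*}
B_\pm(x)=\lim_{R\to\infty}\big(d(x,\sigma(\pm R))-R\big).
\end{equation*}
We will say that $M$ has the \emph{Monge property} for $m$ marginals if, whenever $\mu_1,\dots,\mu_m$ have smooth, compactly supported densities, some optimal plan lies on a graph over $x_1$.

\begin{theorem}\label{rigid}
Let $m\geq3$. If $M$ has the Monge property for $m$ marginals, then $M$ has no cut points, is a doubling metric space, and satisfies $B_++B_-=0$ for every geodesic.

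Suppose that one of the following holds:
\begin{enumerate}
\item the sectional curvature of $M$ is non-positive;
\item the Ricci curvature of $M$ is non-negative;
\item $M$ is a Riemannian cover of a compact manifold;
\item $n\leq2$.
\end{enumerate}
Then $M$ has the Monge property for $m$ marginals if and only if it is isometric to $\R^n$. If it is not isometric to $\R^n$, then $M^m$ contains a branching pair, and Lemma \ref{split} applies.
\end{theorem}

The last three cases use the following theorems. A complete manifold of non-negative Ricci curvature splits isometrically along any line (Cheeger and Gromoll \cite{CG}). A compact Riemannian manifold without conjugate points, whose fundamental group has polynomial growth, is finitely covered by a flat torus (Lebedeva \cite{Le}). A complete Riemannian plane without conjugate points is flat if, for every geodesic and every point off it, exactly one geodesic through the point misses the given one. This last result is from a recent preprint of Chen and Ge \cite{ChG}, and we use it only for $n=2$.

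We first draw two consequences from (\ref{Q}).

\begin{lemma}\label{angle}
Suppose $\mathcal C$ is empty and (\ref{Q}) holds. Let $\sigma$ be a unit speed geodesic, let $p\in M$ and let $R>D:=d(p,\sigma(0))$. If $\xi_R,\eta_R\in T_pM$ are the unit vectors pointing to $\sigma(R)$ and $\sigma(-R)$, then
\begin{equation}\label{opposite}
|\xi_R+\eta_R|\leq4(D/R)^{1/4}.
\end{equation}
Consequently, $B_++B_-=0$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_R$, $\eta=\eta_R$ and $z=R(\xi-\eta)/2$. As $R\xi-z=z+R\eta$, we may apply (\ref{Q}) with $(v,w)=(R\xi,-z)$ and $(v',w')=(z,R\eta)$. Geodesics are minimizing, so $\rho_p(z,-z)=4|z|^2$. Bounding the left side of (\ref{Q}) by the triangle inequality through $p$, we obtain
\begin{equation*}
\rho_p(R\xi,R\eta)\leq2(R+|z|)^2-4|z|^2=4R^2-2R^2\big(1-\tfrac12|\xi-\eta|\big)^2.
\end{equation*}
On the other hand, $|d(p,\sigma(\pm R))-R|\leq D$. Hence $\exp_p(R\xi)$ and $\exp_p(R\eta)$ lie within distance $D$ of $\sigma(R)$ and $\sigma(-R)$, respectively, and
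\begin{equation*}
\rho_p(R\xi,R\eta)\geq(2R-2D)^2\geq4R^2-8RD.
\end{equation*}
It follows that $1-\frac12|\xi-\eta|\leq2\sqrt{D/R}$. Since $|\xi+\eta|^2=4-|\xi-\eta|^2\leq8(1-\frac12|\xi-\eta|)$, this proves (\ref{opposite}).

The function $d(\cdot,\sigma(R))+d(\cdot,\sigma(-R))-2R$ vanishes at $\sigma(0)$, and its gradient at $p$ is $-(\xi_R+\eta_R)$. By (\ref{opposite}) it tends to zero locally uniformly as $R\to\infty$. Its limit is $B_++B_-$.
\end{proof}

\begin{lemma}\label{doubling}
Suppose $\mathcal C$ is empty and (\ref{Q}) holds. Then every closed ball of radius $R$ is covered by $Q$ closed balls of radius $0.95R$, where $Q$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $p$ be the centre of the ball. Choose a set $Z\subset T_pM$ of at most $Q=Q(n)$ points such that every vector of length at most $R/2$ is within $R/50$ of $Z$. Given $v$ with $|v|=tR\leq R$, choose $z\in Z$ with $|z-v/2|\leq R/50$ and set $w=2z-v$. Then $|w|\leq R/25$ and $|z|-|w|\geq(\frac t2-\frac3{50})R$. Applying (\ref{Q}) with $v'=w'=z$, and then the triangle inequality, gives
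\begin{equation*}
\rho_p(v,z)\leq\rho_p(v,w)-\rho_p(z,w)\leq\Big[\Big(t+\frac1{25}\Big)^2-\Big(\frac t2-\frac3{50}\Big)_+^2\Big]R^2.
\end{equation*}
The bracket is increasing in $t$, and at $t=1$ it equals $0.888<(0.95)^2$. The balls of radius $0.95R$ centred at the points of $\exp_pZ$ therefore cover the given ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Euclidean space has the Monge property by \cite{GS}. By Lemma \ref{split}, a manifold with the Monge property has no branching pair. Assume from now on that there is no branching pair. Then $\mathcal C$ is empty by Theorem \ref{cut}, and (\ref{Q}) holds for all vectors by Lemma \ref{four}. The first assertion follows from Lemma \ref{angle} and from iterating Lemma \ref{doubling}. As $M$ is complete and simply connected, it remains to show that it is flat in each of the four cases.

In case 1, both $B_+$ and $B_-=-B_+$ are convex, so $B_+$ is affine along every geodesic. Being Lipschitz, it is differentiable at some point $q$, and then
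\begin{equation*}
B_+(\exp_qv)=B_+(q)+DB_+(q)v\qquad\text{for all }v\in T_qM.
\end{equation*}
Thus $B_+$ is smooth and its Hessian vanishes. Its gradient is a parallel vector field, equal to $-\sigma'(0)$ at $\sigma(0)$. Since $\sigma$ is arbitrary, every tangent vector extends to a parallel field, and the curvature tensor vanishes.

In case 2, every geodesic is a line. The splitting theorem again shows that every tangent vector extends to a parallel field.

In case 3, $M$ is the universal cover of a compact manifold $M_0$ without conjugate points. The orbit of a point $p$ under $\pi_1(M_0)$ is $r_0$-separated for some $r_0>0$. For a fixed finite generating set, elements of word length at most $L$ move $p$ by at most $CL$. Iterating Lemma \ref{doubling} $O(\log L)$ times, we cover the ball of radius $CL$ by at most $C'L^\beta$ balls of radius $r_0/3$, with $C'$ and $\beta$ independent of $L$. Each of these contains at most one point of the orbit. So $\pi_1(M_0)$ has polynomial growth, and $M_0$ is flat by Lebedeva's theorem.

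In case 4, there is nothing to prove if $n=1$, so let $n=2$. Let $\sigma$ be a geodesic and $p$ a point not on it. Distinct geodesics meet at most once. Hence the direction from $p$ to $\sigma(t)$ is a continuous, injective function of $t$, and its image is an open arc $A$ of the unit circle of $T_pM$ with $A\cap(-A)=\emptyset$. By (\ref{opposite}) the endpoints of $A$ are antipodal, so $A$ is an open half circle. A geodesic through $p$ misses $\sigma$ if and only if its direction is outside $A\cup(-A)$, and there is exactly one such geodesic. By the theorem of Chen and Ge, $M$ is flat.
\end{proof}

\section{Marginals with small support}

We now turn to the positive result, for which we allow any $m\geq2$. Set $N=\min(m,n)$. Given $\delta>0$ and $\kappa\geq0$, we will call a compact set $K\subseteq M$ \emph{$(\delta,\kappa)$-small} if it has diameter at most $\delta$ and if, at every point within distance $2\delta$ of $K$, the injectivity radius exceeds $2\delta$ and the sectional curvatures lie in $[-\kappa,\kappa]$.

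\begin{theorem}\label{local}
There is an absolute constant $\epsilon_0>0$ with the following property. Suppose $\mu_1,\dots,\mu_m$ are supported in a $(\delta,\kappa)$-small set $K$, where
\begin{equation*}
\kappa\,\delta^2\min(m,n)\leq\epsilon_0.
\end{equation*}
If $\gamma$ is optimal, then for all $p\in K$ and $a,b\in\spt\gamma$,
\begin{equation}\label{lip}
\sum_{i=1}^m|\log_pb_i-\log_pa_i|\leq2\sqrt N\,\Big|\sum_{i=1}^m(\log_pb_i-\log_pa_i)\Big|.
\end{equation}
If $\mu_1$ is absolutely continuous, the optimal plan is unique and lies on a graph over $x_1$.
\end{theorem}

Inequality (\ref{lip}) says that, in normal coordinates, $\spt\gamma$ is contained in a Lipschitz graph over the sum of the $m$ variables. It requires no regularity of the marginals, and its constant is bounded independently of $m$.

We need an estimate on the mixed derivatives of $\rho_p$.

\begin{lemma}\label{hess}
There is an absolute constant $C_0$ such that the following holds. If $K$ is $(\delta,\kappa)$-small, $\kappa\delta^2\leq\frac14$, $p\in K$ and $v,w\in T_pM$ have length at most $\delta$, then for all $h,k\in T_pM$,
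\begin{equation*}
\Big|\tfrac12D^2_{vw}\rho_p(v,w)(h,k)+\langle h,k\rangle\Big|\leq C_0\kappa\delta^2|h||k|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x=\exp_pv$ and $y=\exp_pw$, and let $\sigma:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. It has length at most $2\delta$ and stays within distance $2\delta$ of $p$. In particular, $(x,y)\notin\mathcal C$.

For $(q,q')\notin\mathcal C$, let $L_{qq'}$ be the differential of $\exp_q$ at $\log_qq'$, and let $P_{qq'}$ be parallel transport along the minimizing geodesic. Differentiating the formula $\nabla_x\frac12d^2(x,y)=-\log_xy$ gives
\begin{equation}\label{mixed}
\tfrac12D^2_{vw}\rho_p(v,w)(h,k)=-\langle L_{px}h,\,L_{xy}^{-1}L_{py}k\rangle.
\end{equation}
In a parallel frame, $L_{qq'}=Y(1)$, where $Y''=-\mathcal RY$, $Y(0)=0$, $Y'(0)=I$ and $\mathcal R$ is the Jacobi operator. For $\sigma$, and for the geodesics of length at most $2\delta$ issuing from $p$, we have $\|\mathcal R\|\leq\lambda^2:=4\kappa\delta^2\leq1$. Iterating the corresponding integral equation gives
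\begin{equation}\label{jacobi}
\|L_{qq'}-P_{qq'}\|\leq\frac{\sinh\lambda}\lambda-1\leq\frac{\lambda^2}5\leq\frac15.
\end{equation}
We may therefore replace each $L$ by $P$ in (\ref{mixed}), at the cost of an absolute multiple of $\kappa\delta^2|h||k|$.

It remains to estimate the holonomy of the triangle $pxy$. Let $\Psi(s,t)=\exp_p(t\log_p\sigma(s))$ for $s,t\in[0,1]$. Then $|\partial_t\Psi|\leq2\delta$, and $|\partial_s\Psi|\leq\frac65\cdot\frac54\cdot2\delta=3\delta$ by (\ref{jacobi}). Let $E(s,t)$ be parallel in $t$, with $E(s,0)=k$. Then $\nabla_sE(s,0)=0$ and
\begin{equation*}
\nabla_t\nabla_sE=\mathrm{Rm}(\partial_t\Psi,\partial_s\Psi)E.
\end{equation*}
The polarization formula for the curvature tensor gives $|\mathrm{Rm}(X_1,X_2)X_3|\leq C\kappa|X_1||X_2||X_3|$, with $C$ absolute. Integrating in $t$ and then in $s$, we find
\begin{equation*}
|P_{py}k-P_{xy}P_{px}k|\leq6C\kappa\delta^2|k|.
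\end{equation*}
As $\langle P_{px}h,P_{px}k\rangle=\langle h,k\rangle$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Choose $\epsilon_0\leq\frac14$ with $C_0\epsilon_0\leq\frac14$, so that $\epsilon:=C_0\kappa\delta^2\leq1/(4N)$. Fix $p\in K$ and $a,b\in\spt\gamma$, and set
\begin{equation*}
h_i=\log_pb_i-\log_pa_i,\qquad H=\sum_i|h_i|,\qquad h=\sum_ih_i,\qquad h_S=\sum_{i\in S}h_i.
\end{equation*}
We may assume $H>0$.

For any $S\subseteq\{1,\dots,m\}$, exchanging the coordinates of $a$ and $b$ indexed by $S$ cannot decrease $c(a)+c(b)$ \cite[Lemma 2.2]{P12}. Indeed, $\gamma$ is optimal for the two marginal problem between its projections to $M^S$ and $M^{S^c}$. The terms of (\ref{cost}) with both indices in $S$, or both in $S^c$, cancel, and we are left with
\begin{equation*}
\sum_{i\in S,\,j\notin S}\big[d^2(a_i,a_j)+d^2(b_i,b_j)-d^2(a_i,b_j)-d^2(b_i,a_j)\big]\leq0.
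\end{equation*}
The bracket equals
\begin{equation*}
\int_0^1\!\!\int_0^1D^2_{vw}\rho_p(\log_pa_i+sh_i,\,\log_pa_j+th_j)(h_i,h_j)\,ds\,dt,
\end{equation*}
which is at least $-2\langle h_i,h_j\rangle-2\epsilon|h_i||h_j|$ by Lemma \ref{hess}. Summing,
\begin{equation*}
\langle h_S,h_{S^c}\rangle\geq-\epsilon\sum_{i\in S}|h_i|\sum_{j\notin S}|h_j|\geq-\frac{\epsilon H^2}4.
\end{equation*}
Since $4\langle h_S,h_{S^c}\rangle=|h|^2-|h_S-h_{S^c}|^2$, this becomes
\begin{equation}\label{minty}
|h_S-h_{S^c}|^2\leq|h|^2+\epsilon H^2\qquad\text{for every }S.
\end{equation}

We now choose $S$ by the classical device of cutting with a random hyperplane. The vectors $h_i$ span a space of dimension $l\leq N$. Let $g$ be a standard Gaussian vector in this space. Its direction $\theta=g/|g|$ is independent of $|g|$, and $\mathbb E|g|\leq\sqrt l$, so
\begin{equation*}
\mathbb E|\langle h_i,\theta\rangle|=\frac{\mathbb E|\langle h_i,g\rangle|}{\mathbb E|g|}\geq\sqrt{\frac2{\pi l}}\,|h_i|\geq\frac{|h_i|}{\sqrt{2N}}.
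\end{equation*}
There is thus a unit vector $\theta$ with $\sum_i|\langle h_i,\theta\rangle|\geq H/\sqrt{2N}$. For $S=\{i:\langle h_i,\theta\rangle>0\}$, this sum equals $\langle h_S-h_{S^c},\theta\rangle$, and (\ref{minty}) gives
\begin{equation*}
\frac{H^2}{2N}\leq|h|^2+\frac{H^2}{4N}.
\end{equation*}
This is (\ref{lip}).

Suppose now that $\mu_1$ is absolutely continuous. The plan $\gamma$ is optimal for the two marginal problem between $\mu_1$ and its projection to $K^{m-1}$. By Kantorovich duality \cite[Theorem 5.10]{Vi}, there is a continuous function $\psi$ on $K^{m-1}$ such that
\begin{equation*}
u(x)=\min_{y\in K^{m-1}}\big(c(x,y)-\psi(y)\big),\qquad x\in M,
\end{equation*}
satisfies $u(x)+\psi(y)=c(x,y)$ on $\spt\gamma$. The function $u$ is locally Lipschitz, and hence differentiable $\mu_1$-almost everywhere.

Let $p$ be a point of differentiability, and let $a\in\spt\gamma$ have $a_1=p$. The function $c(\cdot,a_2,\dots,a_m)$ is smooth near $p$, and its difference with $u$ has a minimum at $p$. Therefore $\nabla u(p)=-\sum_i\log_pa_i$. If $b\in\spt\gamma$ also has $b_1=p$, the right side of (\ref{lip}) vanishes, and so $a=b$. Thus $\gamma$ lies on a graph over $x_1$. Finally, the average of two optimal plans is optimal and so also lies on a graph, which forces the two plans to coincide.
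\end{proof}

It was important here to choose $S$ after $a$ and $b$. Averaging (\ref{minty}) uniformly over all $S$ gives only $H^2/m\leq\sum_i|h_i|^2\leq|h|^2+\epsilon H^2$, and the resulting diameter tends to zero as $m\to\infty$.

We close by showing that the scale in Theorem \ref{local} cannot be improved.

\begin{corollary}
Let $M=S^n$ be the unit sphere, with $n\geq1$, and let $m\geq3$. If the marginals are supported in a set of diameter at most $\sqrt{\epsilon_0/\min(m,n)}$ and $\mu_1$ is absolutely continuous, then the optimal plan is unique and solves Monge's problem. On the other hand, there are marginals with smooth densities, supported in a set of diameter at most $16/\sqrt{\min(m,n)}$, for which Monge's problem has no minimizer.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{local} with $\kappa=1$, as the injectivity radius is $\pi$ and $2\sqrt{\epsilon_0}\leq1$. For the second, let $k=\min(n,m-2)$. Then $k\geq N/3$, so $9/\sqrt k<16/\sqrt N$. If $k\leq8$, then $9/\sqrt k>\pi$ and Theorem \ref{cut} suffices. If $k\geq9$, apply Lemma \ref{split} to the branching pair of Example \ref{sphere}.
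\end{proof}

\end{document}
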